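\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\teff}{t_{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ez}{{\rm E}_0}

\title{Edwards-Anderson spin glasses keep a complete record of their thermal history}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study temperature cycles in the Gaussian Edwards-Anderson model with Metropolis dynamics, on the infinite lattice in any dimension $D\ge2$. For both Ising and Heisenberg spins we prove that the correlations at a single time determine the whole thermal history. Aging is therefore never exactly cumulative, and ``twin'' experiments never end in the same state. For Ising spins we bound the deviation from below, at every temperature and for arbitrarily long times. When the first stage of the cycle is long, the deviation exceeds the isothermal aging signal by a diverging factor. We also show that the number of length scales needed to label a state of age $t$, at an explicit resolution, grows at least as $\ln t$.
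\end{abstract}

\maketitle

A spin glass whose temperature is changed while it ages displays rejuvenation and memory \cite{JON}. Both effects appear in a temperature cycle, in which a sample quenched from high temperature is kept
\begin{enumerate}
\item at a temperature $T_1$ for a time $t_1$;
\item at a different temperature $T_2$ for a time $t_2$;
\item at $T_1$ again for a time $t_3$.
\end{enumerate}
If $T_2$ is well below $T_1$, relaxation starts anew in the second stage, and in the third it resumes where the first had left it. The simplest alternative to this behavior is {\em cumulative aging}, which makes two assertions:
\begin{itemize}
\item at a given temperature the state is labelled by one variable, the coherence length $\xi$, which each stage increases at its own rate;
\item there is consequently an effective time $\teff$ such that the cycle ends in the same state as an isothermal run of duration $t_1+\teff+t_3$.
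\end{itemize}

We first recall what simulations of the Edwards-Anderson (EA) model have found. Berthier and Bouchaud \cite{BB} reported rejuvenation and memory in the $4D$ Ising model, while Takayama and Hukushima \cite{TH} found cumulative aging in $3D$ for small temperature changes. Maiorano, Marinari and Ricci-Tersenghi \cite{MMR} then measured $\teff$ for Gaussian couplings, with Ising spins in $3D$ and $4D$ and Heisenberg spins in $3D$. They concluded that aging is cumulative in all three systems, within their accuracy and time window.

Later work found deviations. Berthier and Young \cite{BY} saw a partial rejuvenation of the Heisenberg model for large temperature changes. At much longer times the Janus Collaboration \cite{JANUS,PAGA} obtained rejuvenation and memory in the $3D$ Ising model with $\pm J$ couplings, and found that they involve more than one length scale.

All this evidence is numerical, and each study covers a few temperatures and a finite time window. Here we give proofs, which to our knowledge are the first for the infinite EA model, in answer to three questions:
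\begin{enumerate}
\item is there any dimension, spin type or pair of temperatures for which an effective time exists exactly?
\item how large is the deviation from cumulative aging at long times?
\item if one length is not enough to label the state, how many are needed?
\end{enumerate}

We place unit vectors $S_i\in\mathbb R^N$ on the sites of $\mathbb Z^D$, $D\ge2$, with $N=1$ for Ising and $N=3$ for Heisenberg spins. The energy is $-\sum J_{ij}S_i\cdot S_j$, summed over nearest neighbors, and the $J_{ij}$ are independent standard Gaussian variables. At rate one each site proposes a new value of its spin, which is accepted with the Metropolis probability at the current inverse temperature $\beta$. For $N=1$ the proposal is $-S_i$. For $N\ge2$ its law depends only on its angle with $S_i$ and, continuously, on $\beta$. This allows the step size to vary with temperature, as in Ref.~\cite{MMR}. We write the mean proposal as $(1-\lambda)S_i$ and assume $\lambda=\lambda(\beta)>0$. Since the rates are at most one, the process is well defined for all couplings, and it is the limit of the processes on finite tori \cite{LIG}.

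A {\em history} $H$ consists of a duration $t$ and a piecewise continuous function $\beta(s)$ on $[0,t]$, bounded away from $0$ and $\infty$. Histories that differ at finitely many instants are identified. The spins are initially independent and uniform. We write $\av{\cdot}_H$ for the thermal average at the end of $H$, an overline for the disorder average, and ${\cal I}(t)$ for the isothermal history of duration $t$ at $T_1$.

To compare two histories we run them on the same sample, as in the mixed replica measurements of Refs.~\cite{BB,BY}. With $S_r$ the spin at distance $r$ from the origin along the first axis, let
\begin{equation}
G_{HH'}(r)=\overline{\av{S_0\cdot S_r}_H\,\av{S_0\cdot S_r}_{H'}}\ .
\end{equation}
For $H=H'$ this is the spatial correlation function measured in Ref.~\cite{MMR}. We define
\begin{eqnarray}
\Delta_r(H,H')^2&=&G_{HH}(r)+G_{H'H'}(r)-2G_{HH'}(r)\nonumber\\
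&=&\overline{\left(\av{S_0\cdot S_r}_H-\av{S_0\cdot S_r}_{H'}\right)^2}\ ,
\end{eqnarray}
and $\Delta=\Delta_1+\Delta_2+\Delta_3$. If two histories end in the same state, every $\Delta_r$ vanishes. Our first result says that this never happens for distinct histories.

\medskip\noindent
{\bf Theorem 1.} {\em Let $D\ge2$, $N\ge1$ and $r\ge1$. If $\Delta_r(H,H')=0$, then $H=H'$. Moreover, with probability one the history can be reconstructed from the couplings and one final spin configuration of the infinite sample.}
\medskip

In particular no cycle with $t_2>0$ has an effective time, however small $T_2-T_1$ is. The nearest neighbor correlations alone fix both the age of the sample and its temperature at every earlier instant.

The proof reads the history from weakly coupled paths, on which the correlations obey to leading order a recursion like that of the Glauber chain \cite{GLA}. That chain has long been studied under arbitrary temperature protocols \cite{CHAIN}. What we need is the recursion for Metropolis dynamics and general $N$, and then its inversion.

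\medskip\noindent
{\em Proof.} Consider first an isolated chain $S_0,\dots,S_m$ with all couplings equal to $\epsilon>0$. Write its generator as $\sum_kL_k$, where $L_k=L_k^0+V_k$ updates site $k$ and $L_k^0$ corresponds to $\epsilon=0$. The operator $V_k$ is $O(\epsilon)$ in the supremum norm. It annihilates functions that do not depend on $S_k$, and it introduces a new dependence only on $S_{k\pm1}$. Let $\Ez$ be the average over independent uniform spins. Then $L_k^0$ is symmetric for $\Ez$, and $L_k^0S_k=-\lambda S_k$. Put $V=\sum_kV_k$ and $\Lambda(s',s)=\int_{s'}^s\lambda$.

Call a bounded $\mathbb R^N$-valued function $u$ of the spins {\em covariant} if $u(RS)=Ru(S)$ for all $R\in O(N)$. For such a function $\Ez u=0$ and
\[
\Ez[u\,|\,S_i]=a_i(u)S_i\ ,\qquad a_i(u)=\Ez[u\cdot S_i]\ ,
\]
because the conditional mean is covariant and is fixed by every $R$ that fixes $S_i$.

Let $i\le j$, and let $u$ and $v$ be covariant functions of $S_0,\dots,S_i$ and of $S_j,\dots,S_m$ respectively. We claim that at any time $s\le t$
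\begin{equation}
\av{u\cdot v}_s=\epsilon^{j-i}a_i(u)a_j(v)\,g_{j-i}(s)+O\!\left(\epsilon^{j-i+1}\|u\|_\infty\|v\|_\infty\right),
\label{claim}
\end{equation}
uniformly in $s$, where $g_0=1$ and
\begin{equation}
g_n(s)=\frac2N\int_0^s\lambda\beta\,e^{-2\Lambda(s',s)}g_{n-1}(s')\,ds'\ .
\label{rec}
\end{equation}
Here $\lambda\beta$ is evaluated at time $s'$. We use induction on $j-i$.

For $i=j$, the law of the chain is within $O(\epsilon)$ of the uniform one in total variation. Under the uniform law $u$ and $v$ are independent given $S_i$, and (\ref{claim}) follows.

For $i<j$, let $u_{s'}$ be the expected value of $u$ at time $s$, given the spins at time $s'$, under the dynamics with $\epsilon=0$. It is a covariant function of $S_0,\dots,S_i$ with $\|u_{s'}\|_\infty\le\|u\|_\infty$ and $a_i(u_{s'})=e^{-\Lambda(s',s)}a_i(u)$. Define $v_{s'}$ in the same way. The two functions depend on disjoint sets of spins, and $\Ez[u_0\cdot v_0]=0$. Duhamel's formula therefore gives
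\begin{equation}
\av{u\cdot v}_s=\int_0^s\av{(Vu_{s'})\cdot v_{s'}+u_{s'}\cdot(Vv_{s'})}_{s'}\,ds'\ .
\label{duh}
\end{equation}
The function $Vu$ is covariant, depends on $S_0,\dots,S_{i+1}$, and is $O(\epsilon)$. Only $V_i$ contributes to $a_{i+1}(Vu)$, since the other terms do not depend on $S_{i+1}$. Thus $a_{i+1}(Vu)=\Ez[V_iF]$ with $F=u\cdot S_{i+1}$.

Let $h=\epsilon(S_{i-1}+S_{i+1})$ be the local field, with $S_{-1}=0$. Detailed balance gives $\Ez[e^{\beta h\cdot S_i}L_iF]=0$. Expanding this identity in $\epsilon$ and using the symmetry of $L_i^0$, we find
\begin{eqnarray*}
\Ez[V_iF]&=&-\beta\,\Ez[(h\cdot S_i)L_i^0F]+O(\epsilon^2)
=\lambda\beta\,\Ez[(h\cdot S_i)F]+O(\epsilon^2)\\
&=&\frac{\epsilon\lambda\beta}N\,a_i(u)+O(\epsilon^2)\ ,
\end{eqnarray*}
where the last step is the average over $S_{i+1}$. The same computation applies to $a_{j-1}(Vv)$. Inserting the induction hypothesis for the pairs $(i+1,j)$ and $(i,j-1)$ into (\ref{duh}) proves (\ref{claim}). In particular $\av{S_0\cdot S_m}_t=\epsilon^mg_m(t)+O(\epsilon^{m+1})$.

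We now return to the lattice. Since $D\ge2$, for each $m=r+2k$, $k\ge0$, there is a self-avoiding path of length $m$ from the origin to the site $r$. Let $A_\delta$ be the event that the couplings along the path are within $\delta$ of $\epsilon$, and that all other couplings touching the path are within $\delta$ of zero. It has positive probability. On $A_\delta$ the generator, acting on functions of the spins of the path, differs from that of the chain by $O(\delta)$, whatever the other spins do. By Duhamel's formula the end-to-end correlation is then that of the chain up to $O(\delta)$. Hence
\begin{equation}
g_m(t)=\lim_{\epsilon\to0}\epsilon^{-m}\lim_{\delta\to0}\
\overline{{\bf 1}_{A_\delta}\av{S_0\cdot S_r}_H}\Big/{\rm P}(A_\delta)\ .
\label{read}
\end{equation}
If $\Delta_r(H,H')=0$, the two histories therefore have the same final values of $g_{r+2k}$ for every $k$.

It remains to invert (\ref{rec}). Let $z(s)=\int_s^t\lambda\beta$, which is strictly decreasing in $s$. Define $f(z(s))=e^{-2\Lambda(s,t)}$, and $f(z)=0$ for $z>z(0)$. Iterating (\ref{rec}) gives
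\begin{equation}
g_m(t)=\frac{(2/N)^m}{(m-1)!}\int_0^\infty z^{m-1}f(z)\,dz\ .
\label{mom}
\end{equation}
So we know the integral of $z^{r-1}f(z)$ against every polynomial in $z^2$. These polynomials are dense among the continuous functions on any interval $[0,Z]$, and $f$ has bounded support, so $f$ is determined. Its support gives $z(0)$, and the history follows from
\begin{equation}
\frac1\beta=-\frac{f'(z)}{2f(z)}\ ,\qquad t-s=\int_0^{z(s)}\frac{dz}{\lambda(\beta)\,\beta}\ .
\end{equation}

Finally, the couplings and the final spins are a translation covariant function of independent variables: the couplings, the initial spins, and the clocks and random numbers of the updates. Their joint law is therefore ergodic. With probability one, the averages in (\ref{read}) for all $m$ and all rational $\epsilon,\delta$ equal spatial averages in the given configuration. \hfill$\Box$
\medskip

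We turn to the second question, and from now on take Ising spins. Theorem 1 by itself would allow the deviation to be a transient, which dies out exponentially in $t_3$. The next result excludes this. Its scale is
\begin{equation}
\omega(T,t)=T^{4D-3/2}\exp\left[-\tfrac18(T\ln t)^2\right].
\end{equation}

\medskip\noindent
{\bf Theorem 2.} {\em Fix $D\ge2$, $\alpha\in(0,1]$ and the ratio $T_2/T_1\ne1$. There are positive constants $c,C,t_0$, depending only on these data, with the following property. Let $H$ be a cycle with $t_3=t\ge t_0$, $t_1\ge2\alpha t$ and $t_2\ge1$. Let $H'$ be either
\begin{itemize}
\item[(a)] a history with temperatures between $T_1$ and $T_2$ that ends with a time at least $(1+\alpha)t$ at $T_1$, or
\item[(b)] an isothermal history ${\cal I}(t')$ of any duration $t'\ge0$.
\end{itemize}
Then
\begin{equation}
\Delta(H,H')\ge t^{-C}\,\omega(T_1,Ct)\ .
\label{main}
\end{equation}
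If $T_2>T_1$ and $t_2\ge\alpha t$, the factor $t^{-C}$ can be replaced by $c$.}
\medskip

The choice $t_1=t_2=t_3$ of Ref.~\cite{MMR} corresponds to $\alpha=1/2$. Case (b) excludes every value of $\teff$ at once, including perfect memory, $\teff=0$, and complete reinitialization, $\teff=-t_1$. At fixed temperatures the bound decays more slowly than any stretched exponential.

The constants do not depend on $T_1$, so we may also take $t\to\infty$ at fixed $T_1\ln t$. Under the growth law $\ln\xi\propto T\ln t$ considered in Ref.~\cite{MMR}, this is the long time limit at fixed coherence length. For a heating cycle the bound then decays only as a power of $\ln t$.

The bound is also independent of $t_1$. This lets us compare it with the aging that an isothermal run undergoes during the second and third stages.

\medskip\noindent
{\bf Corollary.} {\em Fix $T_1\ne T_2$, $t_2\ge1$ and $t_3\ge t_0$, and let $H$ be the corresponding cycle. Then}
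\begin{equation}
\lim_{t_1\to\infty}\ \frac{\inf_{t'\ge0}\Delta(H,{\cal I}(t'))}{\Delta({\cal I}(t_1),{\cal I}(t_1+t_2+t_3))}=\infty\ .
\label{ratio}
\end{equation}

In an old sample, the part of the effect that no effective time can absorb is thus much larger than the aging signal. Berthier and Young \cite{BY} observed numerically a related fact for Heisenberg spins: the restart of aging in the second stage survives as $t_1$ grows.

To derive these bounds we use two strongly bound pairs of spins as a slow thermometer. The underlying ideas are old. A two-level system retains the temperature at which it fell out of equilibrium \cite{HF}, and model glasses made of such units show memory and have a spectrum of fictive temperatures \cite{TLS}. Rare regions give lower bounds on relaxation in disordered magnets \cite{RSP}. The step we add is an equation for the thermometer inside the interacting lattice, with an error that does not grow in time.

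Choose a reference temperature $T$, put $\kappa(s)=T\beta(s)$, and suppose that $1/\rho\le\kappa\le\rho$. For $0<y\le1/2$ let $x(s)=(y/4)^{\kappa(s)}$, and solve
\begin{equation}
\dot p=2-2(1+x)p\ ,\qquad \dot\psi=4x\,(\kappa p^2-\psi)\ ,
\label{ode}
\end{equation}
with $p(0)=1/2$ and $\psi(0)=0$. Then $1/2\le p\le1$ and $0\le\psi\le\rho$ at all times. Let $\psi_H$ be the value of $\psi$ at the end of $H$.

\medskip\noindent
{\bf Lemma.} {\em There is $c=c(D,\rho)>0$ such that, for any two such histories and any $y\in(0,1/2]$,}
\begin{equation}
\Delta(H,H')\ge c\,\eta^{8D-1}\,\omega(T,30/y)\ ,\qquad\eta=|\psi_H-\psi_{H'}|\ .
\label{lemma}
\end{equation}

\noindent
{\em Proof.} Let $B=\frac12\ln(4/y)>1$, so that $x=e^{-2\kappa B}$, and let $0<K\le1/(4D)$. Label four consecutive sites on the first axis by $1,2,3,4$. Let $A$ be the event that
\[
J_{12}/T,\ J_{34}/T\in[B-K^2,B]\ ,\qquad J_{23}/T\in[K,K+K^2]\ ,
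\]
and that $|J|/T\le K^2$ on the other $8D-6$ bonds touching these sites. From the Gaussian density,
\begin{equation}
{\rm P}(A)\ge c\,(TK^2)^{8D-3}e^{-T^2(B+1)^2}\ .
\label{prob}
\end{equation}
We now fix couplings in $A$. The error terms below depend only on $D$ and $\rho$, and they hold for every configuration of the lattice.

At each of the four sites the strong bond exceeds the sum of the absolute values of the others. A spin in an antiparallel pair therefore flips at rate exactly one. A spin in a parallel pair flips at rate
\begin{equation}
w_i=x\,[1+O(K^2)]\quad(i=1,4),\qquad
w_i=x\,[1-2\kappa KS_2S_3+O(K^2)]\quad(i=2,3).
\label{rates}
\end{equation}
Let $L$ be the generator. When $S_1=-S_2$ the two flips change $S_1+S_2$ by opposite amounts at equal rates. Hence $L(S_1+S_2)=-(w_1+w_2)(S_1+S_2)$ in every configuration, and similarly for the second pair. Define
\[
\Phi=\tfrac14(S_1+S_2)(S_3+S_4)\ ,\qquad I=\tfrac12(1+S_1S_2)\ ,\qquad I'=\tfrac12(1+S_3S_4)\ .
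\]
We have $\Phi^2=II'$, and $S_2S_3=\Phi$ whenever $\Phi\ne0$. Therefore
\begin{equation}
L\Phi=-(w_1+w_2+w_3+w_4)\Phi=4x\,(\kappa K\,II'-\Phi)+O(xK^2)\ .
\label{lphi}
\end{equation}
The same rates give $LI=2-2(1+x)I+O(K)$, likewise for $I'$, and
\[
L(II')=2(I+I')-4(1+x)II'+O(K)\ .
\]
Up to the errors, these are the equations obeyed by $p$ and $p^2$. The initial values agree and the damping rates are at least $2$. It follows that $\av I$ and $\av{I'}$ equal $p+O(K)$, and that $\av{II'}=p^2+O(K)$, at all times.

By (\ref{lphi}), the difference $d=\av\Phi-K\psi$ then satisfies $\dot d=-4xd+O(xK^2)$ with $d(0)=0$. The error carries the same factor $x$ as the damping, so
\begin{equation}
|\av\Phi-K\psi|\le C_1K^2
\end{equation}
at all times, with $C_1=C_1(D,\rho)$.

We may assume $\eta>0$. Choose $K=c'\eta$, with $c'$ so small that $K\le1/(4D)$ and $2C_1K\le\eta/2$. Then on $A$
\begin{equation}
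|\av\Phi_H-\av\Phi_{H'}|\ge c'\eta^2/2\ .
\label{contrast}
\end{equation}
Now $\Phi$ is the mean of four products of two spins, at distances $1,2,2,3$. By Minkowski's inequality, the root mean square of the left side of (\ref{contrast}) over the disorder is at most $\Delta$. Hence $\Delta\ge\frac12c'\eta^2\,{\rm P}(A)^{1/2}$. Using (\ref{prob}) and $e^{2B+2}\le30/y$ we obtain (\ref{lemma}). \hfill$\Box$
\medskip

\noindent
{\em Proof of Theorem 2.} Take $T=T_1$. Then $\kappa=1$ in the first and third stages, while in the second $\kappa=\kappa_2=T_1/T_2$ and $x=x_2=(y/4)^{\kappa_2}$. At $\kappa=1$ the system (\ref{ode}) has the fixed point $p_*=1/(1+y/4)$, $\psi_*=p_*^2$. After a time $\tau$ at $\kappa=1$, starting from $(p_0,\psi_0)$,
\begin{equation}
p-p_*=e^{-(2+y/2)\tau}(p_0-p_*)\ ,\qquad
\psi-\psi_*=e^{-y\tau}(\psi_0-\psi_*+Q)\ .
\label{relax}
\end{equation}
Here $Q=\int_0^\tau ye^{ys}(p^2-p_*^2)\,ds$ has the sign of $p_0-p_*$, and $|Q|\le2y|p_0-p_*|$.

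Consider case (a). By (\ref{relax}), $|\psi_{H'}-\psi_*|\le Ce^{-(1+\alpha)yt}$. Also by (\ref{relax}), the cycle ends its first stage within $Ce^{-2\alpha yt}$ of the fixed point.

Suppose for a moment that the second stage starts exactly at the fixed point, and let $\sigma$ be the sign of $\kappa_2-1$. Throughout that stage $\sigma(p-p_*)\ge0$, and so $\sigma(\kappa_2p^2-\psi_*)\ge|\kappa_2-1|/4$. At its end we therefore have
\[
\sigma(\psi-\psi_*)\ge\tfrac14|\kappa_2-1|\left(1-e^{-4x_2t_2}\right).
\]
Changing the initial data by $(\delta p,\delta\psi)$ changes $p$ by at most $|\delta p|$ and $\psi$ by at most $|\delta\psi|+2\kappa_2|\delta p|$, whatever $t_2$ is. For the true cycle, both inequalities at the end of the second stage thus hold up to $Ce^{-2\alpha yt}$. Applying (\ref{relax}) to the third stage, and subtracting the bound for $H'$, we get
\begin{equation}
\eta\ge e^{-yt}\left[\tfrac14|\kappa_2-1|\left(1-e^{-4x_2t_2}\right)-Ce^{-\alpha yt}\right].
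\label{kick}
\end{equation}

In general we choose $y=M\ln t/t$ with $M=(\kappa_2+1)/\alpha$. For large $t$ we have $x_2\ge t^{-\kappa_2}$. The first term in the bracket is then at least $ct^{-\kappa_2}$, and the second is $Ct^{-\kappa_2-1}$. So $\eta\ge ct^{-M-\kappa_2}$, and the Lemma gives (\ref{main}).

If $T_2>T_1$ and $t_2\ge\alpha t$, then $4x_2t_2\ge\alpha yt$. We choose $y=M/t$ with a constant $M$ so large that the bracket is at least $|\kappa_2-1|/8$. This gives $\eta\ge c$, and the Lemma gives the stronger bound.

In case (b) it remains to treat $t'\le(1+\alpha)t$. Take $y=\mu/t$ with a small constant $\mu$. Along $H'$ we have $\dot\psi\le y(1-\psi)$, so $\psi_{H'}\le1-e^{-(1+\alpha)\mu}$.

Along $H$, Eq.~(\ref{relax}) gives $\psi=1-e^{-2\alpha\mu}+O(1/t)$ at time $2\alpha t$. For small $\mu$ and large $t$ this value is below $\min(1,\kappa_2)/4$, which is a lower bound for $\kappa p^2$. By (\ref{ode}), $\psi$ never falls below this value afterwards. Applying (\ref{relax}) to the third stage gives $\psi_H\ge1-e^{-(1+2\alpha)\mu}-O(1/t)$. So $\eta\ge c$, and the Lemma concludes the proof. \hfill$\Box$
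\medskip

For heating cycles with $t_2\ge\alpha t$, Eq.~(\ref{contrast}) gives more than the theorem states. On the event $A$ the two states differ by an amount of order one, uniformly in $t$. Only the density of these regions decreases with time.

\medskip\noindent
{\em Proof of the Corollary.} By Theorem 2 the numerator of (\ref{ratio}) stays above a positive constant, and by Theorem 1 the denominator is positive. We show that the denominator tends to zero, using Holley's free energy method \cite{HOL}.

Work at $T_1$ on a finite torus. Let $F_i(S)$ be the probability of the configuration $S$ at time $s$, multiplied by the flip rate of site $i$. Let $F_i'(S)$ be the same quantity with $S_i$ reversed. The relative entropy with respect to the Gibbs measure is initially at most $\beta\sum|J_{ij}|$, and it decreases at rate $\sum_i\Sigma_i$, where
\[
\Sigma_i=\tfrac12\sum_S(F_i-F_i')\ln(F_i/F_i')\ .
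\]
By translation invariance, $\int_0^\infty\overline{\Sigma_i}\,ds\le\beta D$. On the other hand,
\[
\frac d{ds}\av{S_0S_r}=-\sum_{i=0,r}\sum_S(F_i-F_i')\,S_0S_r\ .
\]
We have $(u-v)\ln(u/v)\ge2(u-v)^2/(u+v)$ for $u,v>0$, and $\sum_SF_i\le1$. The Cauchy-Schwarz inequality then gives $\sum_S|F_i-F_i'|\le(2\Sigma_i)^{1/2}$. Hence $\int_0^\infty\overline{(d\av{S_0S_r}/ds)^2}\,ds\le8\beta D$. For any finite family of disjoint intervals $[s_k,s_k+\tau]$ it follows that
\[
\sum_k\Delta_r({\cal I}(s_k),{\cal I}(s_k+\tau))^2\le8\beta D\tau\ .
\]
This bound does not depend on the size of the torus, so it holds on $\mathbb Z^D$. It forces $\Delta_r({\cal I}(s),{\cal I}(s+\tau))\to0$ as $s\to\infty$, for every fixed $\tau$. \hfill$\Box$
\medskip

Our results also apply to the twin experiments of Refs.~\cite{JYN,TH}, in the four-stage form of Ref.~\cite{MMR}. Both runs begin with a time $t_1$ at $T_1$. One continues with $t_2$ at $T_2$ and $t_3$ at $T_1$, the other with $t_3'$ at $T_1$ and $t_2'$ at $T_2$. Both end with a time $t_4$ at $T_1$. Under cumulative aging the durations can be tuned so that the final states agree.

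By Theorem 1, no choice of positive durations achieves this, for any spin type. For Ising spins, the second run is a cycle with $t=t_4$, and the first falls under case (a) of Theorem 2. So (\ref{main}) holds whenever $t_4\ge t_0$, $t_3\ge\alpha t_4$, $t_1+t_3'\ge2\alpha t_4$ and $t_2'\ge1$.

We come to the third question. One may try to repair the cumulative picture by adding further lengths to $\xi$. By a {\em state variable} we mean any real function of the history that is continuous under uniform convergence of $\beta(s)$ at fixed duration. We assume nothing about how it is measured or how it evolves.

\medskip\noindent
{\bf Theorem 3.} {\em There are positive constants $c,t_0$, depending only on $D$, with the following property. Let $T>0$, $t\ge t_0$ and $k+1\le\frac16\ln t$, and let $\xi_1,\dots,\xi_k$ be state variables. Then there are two histories $H,H'$ of duration $t$ that give the same value to every $\xi_i$ and satisfy
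\begin{equation}
\Delta(H,H')\ge c\,(\ln t)^{1-8D}\,\omega(T,t)\ .
\end{equation}
Both obey $|T\beta(s)-1|\le1/(2\ln t)$ at all times, and both end with a time $t^{1/10}$ at $T$.}
\medskip

\noindent
{\em Proof.} We use the Borsuk-Ulam theorem, in the way it is used to bound nonlinear widths in approximation theory \cite{DHM}. It states that a continuous map from the $k$-sphere to $\mathbb R^k$ takes equal values at some pair of antipodal points.

Let $\tau_j=100^jt^{1/10}$, so that $\tau_{k+1}\le t^{9/10}$, and let $\epsilon=1/(2\ln t)$. For $v\in[-1,1]^{k+1}$ define a history $H_v$ by $\kappa(s)=1+\epsilon v_j$ on the window $\tau_j<t-s\le\tau_{j+1}$, for $j=0,\dots,k$, and by $\kappa=1$ elsewhere. The boundary of the cube is a $k$-sphere with antipodal map $v\mapsto-v$. So it contains a point $v$ for which $H_v$ and $H_{-v}$ have the same $\xi_1,\dots,\xi_k$. Exchanging $v$ and $-v$ if necessary, we have $v_j=1$ for some $j$.

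Take $y=1/(10\tau_j)$. For large $t$ we have $30/y\le t$. Then $|\kappa-1|\ln(4/y)\le1/2$, and so $y/2\le4x(s)\le2y$ along both histories. By (\ref{ode}),
\[
\psi(t)=\int_0^t\kappa p^2\,d\pi\ ,\qquad d\pi=4x(s)\,e^{-\int_s^t4x}\,ds\ .
\]
The total mass of $\pi$ is at most one, and the mass of $[t/2,t]$ is at least $1-e^{-yt/4}$, where $yt\ge t^{1/10}$. On that interval $p=1-O(t^{-1/10})$, because $x=O(t^{-1/10})$. Hence, if $\pi_i$ is the mass of window $i$,
\[
\psi_{H_v}=1+\epsilon\sum_i\pi_iv_i+O(t^{-1/10})\ .
\]
For either history,
\[
\pi_j\ge e^{-2y\tau_j}-e^{-y\tau_{j+1}/2}=e^{-1/5}-e^{-5}>3/4\ .
\]
The sum is therefore at least $1/2$ for $H_v$, and the corresponding sum for $H_{-v}$ is at most $-1/2$. So $\eta\ge\epsilon/2$ for large $t$, and the Lemma with $\rho=2$ applies. \hfill$\Box$
\medskip

The same topological argument, combined with Theorem 1, shows that for every $N$ and every $t>0$ no finite set of state variables labels the state exactly. Simulations indicated that one length is not enough \cite{JANUS}. For Gaussian couplings no finite number is, even when the temperature changes are arbitrarily small.

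We have proved that aging in the Gaussian EA model is not cumulative, for every $D\ge2$, every spin type and every pair of distinct temperatures. The state retains the complete temperature protocol. For Ising spins, the record is visible at distances $r\le3$, with explicit bounds on all long time scales.

These results have limits. Our lower bounds come from rare regions and are numerically very small. They do not contradict the agreement with cumulative aging that Ref.~\cite{MMR} found within statistical errors, and they do not show that the averaged susceptibility rejuvenates as strongly as in experiments. Because the argument does not use spin glass order, a power law should not be expected from it: in the high temperature Griffiths regime, at least for bounded couplings, the averaged relaxation is itself faster than any power \cite{CMM}. The comparison (\ref{ratio}) requires $t_1\gg t_2,t_3$. The relative size of the deviation when all three times diverge together remains open here, as do long time bounds for Heisenberg spins and the case of $\pm J$ couplings.

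\end{document}
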